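# Sharp convergence rates for Bergman metrics under a lower Ricci bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Zhou proved that the Bergman metrics of a polarized Kähler manifold converge at the uniform rate $1/m$ if the sectional curvature is bounded and the volume is noncollapsed. We obtain the same rate in $L^1$ assuming only noncollapsing and a lower Ricci bound. Under a two-sided Ricci bound we prove pointwise and $L^2$ estimates. These contain Zhou's $C^1$ estimate and remove the logarithm from his $C^{1,\alpha}$ estimate. Examples show that the rates in $m$ are optimal.

## 1. Introduction

Let $(M,g,\omega)$ be a connected complete Kähler manifold of complex dimension $n$. Let $(L,h)$ be a Hermitian holomorphic line bundle with $i\Theta_h=\omega$. (The normalization $i\Theta_h=2\pi\omega$ of [Z1] changes only constants.) Put $dV=\omega^n/n!$. For an orthonormal basis $\{s_j\}$ of the $L^2$ holomorphic sections of $L^m$, set
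$$\rho_m=\Big(\frac{2\pi}{m}\Big)^n\sum_j|s_j|^2,\qquad \omega_m=\omega+\frac im\,\partial\bar\partial\log\rho_m .$$
The Bergman metric $g_m$ is the symmetric tensor associated with $\omega_m$. It is defined off the base locus, which will be a null set. Fix $x_0\in M$ and write $B_r=B(x_0,r)$. Our standing hypothesis is
$$\mathrm{Ric}\ge -Kg\ \text{ on }M,\qquad \mathrm{Vol}(B_1)\ge v>0. \tag{H}$$

### Previous results

For a fixed compact manifold, $g_m\to g$ smoothly, by Tian [T], Ruan [R], Catlin [Ca] and Zelditch [Ze]. The best uniform rates I know are due to Zhou [Z1, Theorems 1.1 and 1.2]. If $|\sec|\le K$ on $M$ and $\mathrm{Vol}(B_1)\ge v$, then near $x_0$
$$m|g_m-g|+\sqrt m\,|\nabla g_m|\le C,\qquad \|g_m-g\|_{C^{1,\alpha}}\le Cm^{-\frac{1-\alpha}2}(\log m)^\alpha. \tag{1.1}$$

Less is known under a lower Ricci bound.

* Liu–Székelyhidi [LS], extending Donaldson–Sun [DS], proved the partial $C^0$ estimate. K. Zhang [Zh] refined it to two-sided bounds for $\rho_m$ along the multiples of a fixed integer.
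* Zhou [Z2] proved that $\|\rho_m-1\|_{L^p(B_1)}\to0$ uniformly under (H), without a rate. He also proved weak convergence of Fubini–Study currents on limit spaces.

The recent papers [P1, P2] estimate Bergman metrics and kernels under different or stronger local hypotheses. To my knowledge, no rate for $g_m$ or $\rho_m$ has been proved under (H).

### New results

Unless stated otherwise, $c$, $C$ and $m_0$ are positive constants depending only on $n,K,v$. Norms and $\nabla$ are those of $g$.

**Theorem A.** *Assume (H). For every $m\ge m_0$,*
$$\int_{B_1}\big(|g_m-g|+|\log\rho_m|\big)\,dV\le \frac Cm,$$
$$\int_{B_1}\rho_m^{3/2}|\nabla g_m|\,dV\le \frac C{\sqrt m},\qquad \int_{B_1}\rho_m^{3}|\nabla g_m|^2\,dV\le C .$$
*Moreover, $\|\rho_m-1\|_{L^p(B_1)}+\|\rho_m(g_m-g)\|_{L^p(B_1)}\le Cm^{-1/p}$ for $1\le p<\infty$.*

No divisibility condition on $m$ is needed. The first estimate has no weight. In the others, the weights can be dropped whenever $\rho_m$ is bounded below, for example in the setting of [Zh].

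For a constant $\delta=\delta(n)>0$ fixed in Lemma 5.1, define the volume radius
$$r_x=\sup\Big\{r\le1:\ \mathrm{Vol}\,B(x,s)\ge(1-\delta)\tfrac{\pi^n}{n!}s^{2n}\ \text{ for all }s\le r\Big\}.$$

**Theorem B.** *Assume (H), and $\mathrm{Ric}\le Kg$ on $B_3$.*

1. *If $x\in B_2$ and $\sqrt m\,r_x\ge C$, then on $B(x,m^{-1/2})$*
$$|\log\rho_m|+|g_m-g|+m^{-1/2}|\nabla g_m|\le C\big(m^{-1}+(\sqrt m\,r_x)^{-3}\big).$$
2. *For $m\ge m_0$,*
$$\|\rho_m-1\|_{L^2(B_1)}+\|\rho_m(g_m-g)\|_{L^2(B_1)}+m^{-1/2}\|\rho_m^{3/2}\nabla g_m\|_{L^2(B_1)}\le C/m .$$
3. *Suppose $r_x\ge r_0>0$ on $B_1$, and let constants also depend on $r_0$. There is a holomorphic chart $\{|\xi|<2a\}\subset B_1$ centered at $x_0$, with $a\ge c$, in which $C^{-1}I\le(g_{j\bar k})\le CI$. In any such chart, for $m\ge m_0$ and $0<\alpha<1$,*
$$\|g_{m,j\bar k}-g_{j\bar k}\|_{C^{1,\alpha}(|\xi|<a)}\le C_\alpha\, m^{-\frac{1-\alpha}2}.$$

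Under Zhou's hypotheses, $r_x\ge r_0(n,K,v)$ on $B_1$ by the injectivity radius estimate of [CGT]. So Theorem B gives (1.1) without the logarithm. By [A], the same conclusion holds with only bounded Ricci curvature and a lower bound for the injectivity radius.

**Theorem C.** *For each $n$ there are $K,v,c>0$ such that the following exist for every large $m$.*

1. *A compact example satisfying (H) and $|\sec|\le K$, with*
$$\|g_m-g\|_{L^1(B_1)}\ge \frac cm,\qquad \|\rho_m-1\|_{L^1(B_1)}\ge \frac cm,\qquad \|\nabla g_m\|_{L^1(B_1)}\ge \frac c{\sqrt m},$$
*and $\|g_m-g\|_{C^{1,\alpha}}\ge cm^{-(1-\alpha)/2}$. In it, $\rho_m\ge1/2$ on $B_1$.*
2. *A compact example satisfying (H) in which $|g_m-g|\ge\frac12$ and $\rho_m\ge\frac12$ on a subset of $B_1$ of volume at least $c/m$.*

Thus, under (H) alone, the rate $1/m$ for $g_m$ holds in $L^p$ only for $p=1$.

**Method.** We measure the distance of $\omega$ from a flat form in the best holomorphic chart at each scale, and call it the excess. We show that $\log\rho_m$ is a linear expression in the Ricci form plus an error that is almost quadratic in the excess. The linear term is controlled by the $L^1$ Ricci bound of [LS]. The error is controlled by a decay lemma for the excess and the volume estimate of [CJN]. The peak sections are Tian's, and the decay lemma follows the improvement-of-flatness scheme of De Giorgi and Savin [Sa].

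## 2. Notation and quoted results

Write $\omega=ig_{j\bar k}dz_j\wedge d\bar z_k$ and $\Delta_\omega=g^{j\bar k}\partial_j\partial_{\bar k}$. On $\mathbb C^n$, let $\beta=i\partial\bar\partial|z|^2$ and $\Delta=\Delta_\beta$. Euclidean balls are $\mathbb B(y,r)$ and $\mathbb B_r=\mathbb B(0,r)$. Integrals with no measure indicated are Lebesgue integrals. If $\omega\ge\beta/2$, then $g$ dominates the standard Euclidean metric.

Under (H), Bishop–Gromov gives $cr^{2n}\le\mathrm{Vol}\,B(x,r)\le Cr^{2n}$ for $x\in B_4$ and $r\le10$. The Cheng–Yau gradient estimate, Moser's mean value and weak Harnack inequalities [SC], and the cutoff functions of [CC] are available with uniform constants. We also use three deeper facts.

**(F1)** *Under (H), $\int_{B_3}|\mathrm{Ric}|\,dV\le C$.*

This is the scalar curvature bound of [LS, §1], combined with the lower Ricci bound and a covering. Jiang–Liu [JL, Theorem 1.1] have removed the polarization assumption.

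**(F2)** ([LS, Theorem 1.4], in our normalization.) *Suppose complete Kähler manifolds $(M_l,\omega_l,x_l)$ with $\mathrm{Ric}\ge-o(1)$ converge to $(\mathbb C^n,\beta,0)$ in the pointed Gromov–Hausdorff sense. Fix $T>0$. For large $l$ there is a holomorphic chart $z$ on $B(x_l,T)$, with $z(x_l)=0$, that is an $o(1)$-Gromov–Hausdorff approximation to its image. In it, $\omega_l=i\partial\bar\partial\varphi_l$ with $\sup|\varphi_l-|z|^2|\to0$.*

**(F3)** *Under (H), for $x\in B_2$ and $0<s,t\le1$,*
$$\mathrm{Vol}\{y\in B(x,s):r_y<ts\}\le Ct^2s^{2n}.$$
*If also $\mathrm{Ric}\le Kg$ on $B_3$, then $\mathrm{Vol}\{y\in B_2:r_y<t\}\le Ct^4$.*

We recall how this follows from [CJN, Theorem 1.7]. Rescale so that $s=1$. Take $k=2n-2$ in the first case and $k=2n-4$ in the second. The cited theorem says that, outside a subset of a unit ball of volume $C_\eta t^{2n-k}$, every $y$ has a radius $r\in[t,1]$ for which $B(y,r)$ is $\eta r$-close to the ball about the vertex of a cone $\mathbb R^{k+1}\times C(Z)$.

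Singular sets of limit spaces have dimension at most $k$, by [CC] and [CN] respectively. So a cone of this form arising in the limit $\eta\to0$ is Euclidean. For small $\eta$, volume convergence and Bishop–Gromov then give $r_y\ge cr$. If $n=1$ in the second case, the curvature is bounded and $r_y\ge c$ directly.

## 3. Almost flat Kähler potentials

This section is local. Its constants depend only on $n$ and on the number $\Lambda\ge2$ below.

**Definition.** An *$(\epsilon,\Lambda)$-model* is a smooth real function $u$ on $\mathbb B_1$ such that $\omega=\beta+i\partial\bar\partial u\ge\beta/\Lambda$ and, writing $\omega^n=e^{-\psi}\beta^n$,
$$|u|\le\epsilon,\qquad \int_{\mathbb B_1}|\psi|\le\epsilon,\qquad \mathrm{Ric}(\omega)=i\partial\bar\partial\psi\ge-\epsilon\,\omega .$$
When $\Lambda=2$ we call it an *$\epsilon$-model*.

Let $\lambda_j$ be the eigenvalues of $\omega$ relative to $\beta$. Define
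$$Q=\Delta u+\psi=\sum_j(\lambda_j-1-\log\lambda_j)\ge0,$$
$$Q^*=\mathrm{tr}_\omega\beta-n-\psi=\sum_j(\lambda_j^{-1}-1+\log\lambda_j)\ge0 .$$
We will use the Bochner formula for holomorphic functions $f_1,f_2$:
$$\Delta_\omega\langle df_1,df_2\rangle=\langle\nabla df_1,\nabla df_2\rangle+\mathrm{Ric}(df_1,\overline{df_2}). \tag{3.1}$$

**Lemma 3.1.** *For an $(\epsilon,\Lambda)$-model with $\epsilon\le c$,*
$$\sup_{\mathbb B_{3/4}}\psi\le C\epsilon,\qquad \int_{\mathbb B_{3/4}}e^{c|\psi|/\epsilon}\le C,\qquad \int_{\mathbb B_{3/4}}Q\le C\epsilon^2 .$$

*Proof.* The function $\psi/\epsilon+|z|^2+u$ is plurisubharmonic and bounded in $L^1(\mathbb B_1)$. Such functions form a precompact family in $L^1_{\rm loc}$. On $\mathbb B_{7/8}$ they are uniformly bounded above and uniformly exponentially integrable (Hörmander–Skoda; see [DK]). This proves the first two bounds, even on $\mathbb B_{7/8}$. Consequently
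$$\int_{\mathbb B_{7/8}}|e^{-\psi}-1|\le C\epsilon,\qquad \int_{\mathbb B_{7/8}}(e^{-\psi}-1+\psi)\le C\epsilon^2. \tag{3.2}$$

Put $\vartheta=i\partial\bar\partial u$ and
$$T=\sum_{j=0}^{n-1}\omega^j\wedge\beta^{n-1-j},\qquad T'=\sum_{j=0}^{n-2}(n-1-j)\,\omega^j\wedge\beta^{n-2-j}.$$
These forms are closed and positive. They satisfy $\beta\wedge T'\le nT$ and $\beta\wedge T\le C\omega^n$, and
$$\omega^n-\beta^n=\vartheta\wedge T=n\vartheta\wedge\beta^{n-1}+\vartheta^2\wedge T'.$$
Take cutoffs $\chi_1,\chi_2$ in $\mathbb B_{7/8}$, with $\chi_2=1$ on $\mathbb B_{3/4}$ and $\chi_1=1$ on the support of $\chi_2$. Integration by parts and (3.2) give
$$\int\chi_1\,i\partial u\wedge\bar\partial u\wedge T=\frac12\int u^2\,i\partial\bar\partial\chi_1\wedge T-\int\chi_1u\,(\omega^n-\beta^n)\le C\epsilon^2 .$$
Hence
$$\Big|\int\chi_2\,\vartheta^2\wedge T'\Big|=\Big|\int i\partial u\wedge\bar\partial u\wedge i\partial\bar\partial\chi_2\wedge T'\Big|\le C\epsilon^2 .$$
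Since $Q\beta^n=(e^{-\psi}-1+\psi)\beta^n-\vartheta^2\wedge T'$ and $Q\ge0$, the last bound follows. ∎

**Lemma 3.2.** *Let $u_l$ be $(\epsilon_l,\Lambda)$-models with $\epsilon_l\to0$.*

(a) *Let $f_l$ be smooth and uniformly bounded above on $\mathbb B_s$, where $s\le3/4$. Suppose $(\Delta_{\omega_l}f_l)_-$ is bounded in $L^{8n}$ and $(f_l)_+\to0$ in measure. Then $(f_l)_+\to0$ locally uniformly.*

(b) *$\omega_l\ge(1-o(1))\beta$ uniformly on $\mathbb B_{1/2}$.*

*Proof.* (a) Let $f_l\le A$. Suppose that along a subsequence $f_l(y_l)\ge2\eta$ and $\overline{\mathbb B}(y_l,a)\subset\mathbb B_s$, with $a,\eta>0$ fixed. Then $F_l=f_l-\eta-A|z-y_l|^2/a^2$ is negative on $\partial\mathbb B(y_l,a)$.

The real coefficient matrix of $\Delta_{\omega_l}$ has determinant $c_ne^{2\psi_l}$. The Alexandrov maximum principle [GT, Theorem 9.1] gives
$$\eta\le C\,\big\|e^{-\psi_l/n}(\Delta_{\omega_l}F_l)_-\big\|_{L^{2n}(\{F_l>0\})}.$$
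The function inside the norm is bounded in $L^{4n}$, by Lemma 3.1 and $\mathrm{tr}_{\omega_l}\beta\le n\Lambda$. The measure of $\{F_l>0\}\subset\{f_l>\eta\}$ tends to zero. This is a contradiction.

(b) For any unit vectors $a_l\in\mathbb C^n$, let $f_l=|a_l\cdot dz|^2_{\omega_l}-1$. Then $f_l\le\Lambda$, and $\Delta_{\omega_l}f_l\ge-\Lambda\epsilon_l$ by (3.1). Also $f_l\to0$ in measure on $\mathbb B_{3/4}$, because $Q_l\to0$ in $L^1$. Apply (a). ∎

**Lemma 3.3 (decay).** *There are $\theta,\epsilon_0\in(0,1/8)$, depending only on $n$, with the following property. Let $u$ be an $\epsilon$-model with $\epsilon\le\epsilon_0$ and $\int_{\mathbb B_{1/2}}|\Delta\psi|\le\epsilon_0\epsilon$. Then some neighborhood of $0$ has a biholomorphism onto $\mathbb B_1$, fixing $0$, in which $\theta^{-2}\omega$ is given by a $\theta^{7/4}\epsilon$-model.*

*Proof.* We choose $\theta$ at the end. It suffices to consider $\epsilon_l$-models with $\epsilon_l\to0$ and $\int_{\mathbb B_{1/2}}|\Delta\psi_l|=o(\epsilon_l)$, and to prove the conclusion along a subsequence.

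By plurisubharmonic compactness and Lemma 3.1, we may assume $\psi_l/\epsilon_l\to\psi_\infty$ in $L^p(\mathbb B_{3/4})$ for all finite $p$. The limit is harmonic on $\mathbb B_{1/2}$. Also
$$\Delta(u_l/\epsilon_l)=(Q_l-\psi_l)/\epsilon_l\to-\psi_\infty\quad\text{in }L^1(\mathbb B_{3/4}).$$
So we may assume $u_l/\epsilon_l\to u_\infty$ in $L^1(\mathbb B_{1/2})$, where $|u_\infty|\le1$ and $\Delta u_\infty=-\psi_\infty$. Thus $u_\infty$ is biharmonic, and $\|u_\infty\|_{C^4(\mathbb B_{1/3})}\le C(n)$.

We claim that $u_l/\epsilon_l\to u_\infty$ uniformly on $\mathbb B_{1/4}$. First,
$$\Delta(u_l/\epsilon_l-u_\infty)\ge\psi_\infty-\psi_l/\epsilon_l,$$
and the right side tends to $0$ in $L^{2n}$. The local maximum principle [GT, Theorem 9.20] gives the upper bound. Second, $-\Delta_{\omega_l}u_l=Q_l^*+\psi_l\ge\psi_l$, so on $\mathbb B_{1/3}$
$$\Delta_{\omega_l}(u_\infty-u_l/\epsilon_l)\ge-C+\psi_l/\epsilon_l .$$
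Lemma 3.2(a) gives the lower bound.

A monomial of degree at most three has degree at most one in $z$ or in $\bar z$. So Taylor's formula reads
$$u_\infty=2\,\mathrm{Re}\big(f(z)+\bar z\cdot X(z)\big)+u_4,\qquad |u_4|\le C|z|^4,\quad|\Delta u_4|\le C|z|^2,$$
where $f$ and $X=(X_1,\dots,X_n)$ are holomorphic polynomials and $X(0)=0$.

Put $\zeta=z+\epsilon_lX(z)$. For large $l$ this map is injective on $\mathbb B_{2\theta}$, and its image contains $\mathbb B_\theta$. We have $\omega_l=i\partial\bar\partial(|\zeta|^2+u_l')$, where
$$u_l'=|z|^2+u_l-2\epsilon_l\mathrm{Re}f-|\zeta|^2=\epsilon_l(u_4+o(1))\quad\text{uniformly}.$$
In the coordinates $\zeta$, the function $\psi_l$ is replaced by
$$\psi_l'=\psi_l+\log|\det(\partial\zeta/\partial z)|^2=\epsilon_l\Big(\psi_\infty+2\,\mathrm{Re}\sum_j\partial_jX_j+o(1)\Big)=\epsilon_l(-\Delta u_4+o(1)),$$
with errors measured in $L^1$.

In the coordinates $\zeta/\theta$, the form $\theta^{-2}\omega_l$ therefore satisfies the three inequalities in the definition of a model, with constant $(C(n)\theta^2+o(1))\epsilon_l$. It is at least $\beta/2$ by Lemma 3.2(b). Choose $\theta$ with $2C(n)\theta^2\le\theta^{7/4}$. ∎

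We also take $\epsilon_0$ small enough for Lemma 3.1 to apply.

**Lemma 3.4.** *If an $\epsilon$-model with $\epsilon\le\epsilon_0$ also satisfies $i\partial\bar\partial\psi\le\epsilon\omega$, then for $0<\alpha<1$*
$$\|u\|_{C^{3,\alpha}(\mathbb B_{1/2})}\le C_\alpha\epsilon,\qquad \|Q\|_{C^{1,\alpha}(\mathbb B_{1/2})}\le C_\alpha\epsilon^2 .$$

*Proof.* All estimates below are interior estimates on successively smaller balls. Both functions $\pm\psi+\epsilon(|z|^2+u)$ are plurisubharmonic, so $|\psi|\le C\epsilon$. Together with $\omega\ge\beta/2$, this gives $\omega\le C\beta$. Hence $|\Delta\psi|\le C\epsilon$ and $\|\psi\|_{C^{1,\alpha}}\le C_\alpha\epsilon$.

The potential $|z|^2+u$ now has bounded Laplacian and a positive Hölder Monge–Ampère density. By the Evans–Krylov type estimate of [W], it is bounded in $C^{2,\alpha'}$ for some $\alpha'>0$. Write the equation as
$$a^{j\bar k}u_{j\bar k}=-\psi,\qquad (a^{j\bar k})=\int_0^1\big(I+t(u_{j\bar k})\big)^{-1}dt.$$
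Schauder estimates give $\|u\|_{C^{2,\alpha'}}\le C\epsilon$. Applying them twice to the differentiated equation $\Delta_\omega(\partial_ju)=-\partial_j\psi$ gives the $C^{3,\alpha}$ bound. Finally, $Q$ is a smooth function of $(u_{j\bar k})$ that vanishes to second order at $0$. ∎

## 4. The Bergman kernel in a good chart

We return to $M$. For $x\in B_2$ and $r\le1$, an *$\epsilon$-chart at $(x,r)$* is a biholomorphism $z:U\to\mathbb B_1$, with $x\in U\subset B_3$ and $z(x)=0$, in which $r^{-2}\omega$ is given by an $\epsilon$-model. Put
$$N=100n,\qquad \tilde\omega=m\omega,\qquad \hat\omega=m\omega_m,\qquad d\tilde V=m^n\,dV .$$

In this section, constants depend only on $n$, and tensor norms refer to $\tilde\omega$. We fix a sufficiently large $R_*=R_*(n)$, with $R_*^{-N}<\epsilon_0$, and assume:

$(*)$ *$m\ge2K$, $R_*\le R\le\sqrt m$, and there is an $R^{-N}$-chart at $(x,R/\sqrt m)$.*

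Multiply the coordinates by $R$ and the potential by $R^2$. Then $\tilde\omega=\beta+i\partial\bar\partial u\ge\beta/2$ on $\mathbb B_R$. In particular, $B(x,m^{-1/2})\subset\mathbb B_1$. Define $\psi,Q,Q^*$ as before, and put
$$w=u+\psi,\qquad \tau=R^{n+2-N}.$$
By Lemma 3.1, on $\mathbb B_{3R/4}$,
$$|u|\le\tau,\qquad\psi\le C\tau,\qquad\int_{\mathbb B_{3R/4}}\big(Q+(u^2+\psi^2)e^{N|\psi|}\big)\le C\tau^2. \tag{4.1}$$
Let $\chi$ be a standard cutoff supported in $\mathbb B_{R/2}$ and equal to $1$ on $\mathbb B_{R/4}$. Let $P_t=e^{t\Delta}$, which is convolution with $(\pi t)^{-n}e^{-|z|^2/t}$.

**Proposition 4.1.** *Under $(*)$, the following hold on $\mathbb B_4$, with errors measured in $C^4$:*
$$\log\rho_m=P_1(\chi w)-u+O(\tau^2), \tag{4.2}$$
$$\log\rho_m=W_1+W_2+O(\tau^2), \tag{4.3}$$
*where*
$$W_1=\int_0^1tP_t(\chi\Delta\psi)\,dt,\qquad W_2=\int_0^1P_t(\chi Q)\,dt .$$
*In particular, $|\log\rho_m|\le C\tau$ and $\|\hat\omega-\beta\|_{C^2(\mathbb B_4)}\le C\tau$. So $\rho_m\ge1/2$ and $\beta/2\le\hat\omega\le2\beta$ on $\mathbb B_4$.*

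*Proof.* Call a quantity *negligible* if it is $O(e^{-cR^2})$. Give the space $\mathcal H$ of $L^2$ holomorphic sections the norm $\|s\|^2=(2\pi)^{-n}\int_M|s|^2d\tilde V$. Then $\rho_m=\sum|s_j|^2$ for an orthonormal basis.

Choose a holomorphic frame $\sigma$ of $L^m$ on $\mathbb B_R$ with $|\sigma|^2=e^{-|z|^2-u}$. For $s=f\sigma$, the integrand of $\|s\|^2$ in the chart is $|f|^2e^{-w}d\gamma$, where $d\gamma=\pi^{-n}e^{-|y|^2}dy$. Since $w\le C$,
$$\|f\|_{L^2(\mathbb B_{R/2},\gamma)}\le C\|s\|. \tag{4.4}$$

For $\zeta\in\mathbb B_5$, let $\mathcal K_\zeta\in\mathcal H$ represent the functional $s\mapsto f(\zeta)$, and let $k_\zeta(y)=e^{y\cdot\bar\zeta}$. The $L^2$ norm of $\bar\partial(\chi k_\zeta\sigma)$ is negligible by (4.1). Since $\tilde\omega+\mathrm{Ric}\ge\tilde\omega/2$ and $M$ is complete, Hörmander's estimate [D, Chapter VIII] gives $T_\zeta\in\mathcal H$ with $\|T_\zeta-\chi k_\zeta\sigma\|$ negligible. This difference is holomorphic on $\mathbb B_{R/4}$, so it is also pointwise negligible on $\mathbb B_5$.

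We have $\overline{k_\zeta(y)}e^{-|y|^2}=e^{-\bar\zeta\cdot(y-\zeta)}e^{-|y-\zeta|^2}$. Use the mean value property on $\mathbb B(\zeta,R/8)$, and Cauchy–Schwarz with (4.4) outside that ball. This gives
$$\int\chi f\,\overline{k_\zeta}\,d\gamma=f(\zeta)+O(e^{-cR^2})\|s\| .$$
Therefore, by (4.1) and (4.4),
$$|\langle s,T_\zeta-\mathcal K_\zeta\rangle|\le\Big|\int\chi f\,\overline{k_\zeta}\,(e^{-w}-1)\,d\gamma\Big|+Ce^{-cR^2}\|s\|\le C\tau\|s\| .$$
So $\|T_\zeta-\mathcal K_\zeta\|\le C\tau$. For $z,\zeta\in\mathbb B_5$, expanding $\langle\mathcal K_\zeta-T_\zeta,\mathcal K_z-T_z\rangle$ yields
$$\begin{aligned}\langle\mathcal K_\zeta,\mathcal K_z\rangle&=\langle T_\zeta,\mathcal K_z\rangle+\langle\mathcal K_\zeta,T_z\rangle-\langle T_\zeta,T_z\rangle+O(\tau^2)\\&=2e^{z\cdot\bar\zeta}-\int\chi^2k_\zeta\overline{k_z}\,e^{-w}d\gamma+O(\tau^2)\\&=e^{z\cdot\bar\zeta}+\int\chi w\,k_\zeta\overline{k_z}\,d\gamma+O(\tau^2).\end{aligned}$$
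The last step uses $\int_{\mathbb B_{R/2}}|e^{-w}-1+w|\le C\tau^2$.

The final error is holomorphic in $(z,\bar\zeta)$, so Cauchy estimates bound its derivatives. Setting $\zeta=z$, we get
$$\rho_me^{u}=1+P_1(\chi w)+O(\tau^2)\quad\text{in }C^4(\mathbb B_4).$$
Since $\|P_1(\chi w)\|_{C^4}\le C\tau$, taking logarithms proves (4.2). The last assertions of the proposition follow, because $\hat\omega=\beta+i\partial\bar\partial(u+\log\rho_m)$.

For (4.3), use the identities
$$P_1(\chi u)-\chi u=\int_0^1P_t\Delta(\chi u)\,dt,\qquad P_1(\chi\psi)-\int_0^1P_t(\chi\psi)\,dt=\int_0^1tP_t\Delta(\chi\psi)\,dt .$$
Terms in which a derivative falls on $\chi$ are supported in $|y|\ge R/4$. After integration by parts they contain no derivatives of $u$ or $\psi$, so they are negligible in $C^4(\mathbb B_4)$. Add the two identities and substitute $\Delta u=Q-\psi$. ∎

**Proposition 4.2.** *Under $(*)$, put $\nu=\int_{\mathbb B_{R/2}}e^{-|y|^2/4}|\mathrm{Ric}|\,d\tilde V$. Then*
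$$\int_{\mathbb B_1}\big(|\log\rho_m|+|\hat\omega-\tilde\omega|+|\nabla\hat\omega|+|\nabla\hat\omega|^2\big)\,d\tilde V\le C\big(\nu+R^{-7N/4}\big).$$

*Proof.* Put $a=\nu+R^{-7N/4}$, $p=1+\frac1{20n}$ and $q=1+\frac1{40n}$. Then $\tau^2\le\tau^{2/p}\le R^{-7N/4}$. Let $G$ and $\hat G$ be the coefficient matrices of $\tilde\omega$ and $\hat\omega$, and let $F=G^{-1}-\hat G^{-1}$. Matrix norms are Euclidean.

*Step 1: the terms without derivatives.* Since all $\lambda_j\ge1/2$, we have $\lambda_{\max}\le Ce^{-\psi}$. Hence
$$\int\chi\, e^{-|y|^2/4}\,|(\psi_{j\bar k})|\le C\nu. \tag{4.5}$$
For $t\le1$ and $k\le2$, Minkowski's inequality gives
$$\|D^kP_tf\|_{L^p(\mathbb B_4)}\le Ct^{-k/2-n(1-1/p)}\int e^{-|y|^2/4}|f| .$$
As $n(1-1/p)<1$, it follows that $\|W_1\|_{W^{2,p}(\mathbb B_4)}\le C\nu$ and $\|W_2\|_{L^p(\mathbb B_4)}\le C\tau^2$.

The function $W_2$ is a Schwartz function, and $\Delta W_2=P_1(\chi Q)-\chi Q$ has $L^1$ norm at most $C\tau^2$. By the weak $(1,1)$ Calderón–Zygmund inequality, the set $\{|D^2W_2|>s\}$ has measure at most $C\tau^2/s$. Integrating over $0<s<1$ gives $\int\min(1,|D^2W_2|)^p\le C\tau^2$.

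The matrix $\hat G-G$ is the complex Hessian of $\log\rho_m$. So by (4.3), both $\log\rho_m$ and $\min(1,|\hat G-G|)$ have $L^p(\mathbb B_4)$ norm at most $Ca$. Since $G\ge I/2$ and $I/2\le\hat G\le2I$,
$$|\hat\omega-\tilde\omega|+|F|\le C\min(1,|\hat G-G|).$$
Now use Hölder's inequality and (4.1), noting that $d\tilde V=2^ne^{-\psi}dy$ and $p/(p-q)\le N$. We obtain
$$\big\|\,|\log\rho_m|+|\hat\omega-\tilde\omega|+|F|\,\big\|_{L^q(\mathbb B_4,d\tilde V)}\le Ca. \tag{4.6}$$

*Step 2: the squared gradient.* The bounds $\lambda_j\ge1/2$ imply
$$|G^{-1}-I|^2\le CQ^*,\qquad Q^*\le CQ,\qquad Q^*\le n+|\psi| .$$
Use the second inequality where $\psi\ge-1$ and the third where $\psi<-1$. Then (4.1) gives $\int_{\mathbb B_4}Q^*d\tilde V\le C\tau^2$.

Let $J=\sum_j|\nabla dz_j|^2$. By (3.1), $\Delta_{\tilde\omega}Q^*\ge J-C|\mathrm{Ric}|$. A fixed Euclidean cutoff has bounded $\tilde\omega$-Laplacian, since $\tilde\omega\ge\beta/2$. Testing against one gives
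$$\int_{\mathbb B_3}(J+Q^*)\,d\tilde V\le Ca. \tag{4.7}$$
Differentiating $\hat\omega=i\hat G_{j\bar k}dz_j\wedge d\bar z_k$ gives $|\nabla\hat\omega|^2\le C(\tau^2+J)$. This proves the bound for $|\nabla\hat\omega|^2$.

*Step 3: the gradient.* Use (4.2) and $\Delta u=Q-\psi$, and discard derivatives of $\chi$ as before. With (4.5), this gives on $\mathbb B_4$
$$\Delta\hat G_{j\bar k}=\partial_j\partial_{\bar k}P_1(\chi Q)+(\Delta-1)P_1(\chi\psi_{j\bar k})+O(\tau^2)=O(a).$$
Since $\|\hat G-I\|_{C^2}\le C\tau$,
$$|\Delta_{\tilde\omega}\hat G^{-1}|\le C\big(|\Delta\hat G|+\tau^2+\tau|G^{-1}-I|\big)\le C(a+Q^*).$$
By (3.1), $|\Delta_{\tilde\omega}G^{-1}|\le C(J+|\mathrm{Ric}|)$. Let $f$ be the real or imaginary part of an entry of $F/a$. By (4.6) and (4.7),
$$\|f\|_{L^q(\mathbb B_3,d\tilde V)}+\|\Delta_{\tilde\omega}f\|_{L^1(\mathbb B_3,d\tilde V)}\le C .$$

We apply the truncation device of Boccardo–Gallouët [BG]. Define $H$ by $H(0)=H'(0)=0$ and $H''(t)=(1+|t|)^{-q}$. Then $|H'|\le C$ and $|H(t)|\le C|t|$. Test the identity
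$$\Delta_{\tilde\omega}H(f)=H'(f)\Delta_{\tilde\omega}f+H''(f)|\partial f|^2$$
against a cutoff. This gives $\int_{\mathbb B_1}(1+|f|)^{-q}|\partial f|^2d\tilde V\le C$. By Cauchy–Schwarz,
$$\int_{\mathbb B_1}|\partial F|\,d\tilde V\le Ca. \tag{4.8}$$

The coefficient matrix of $\nabla_k\hat\omega$ is
$$\partial_k\hat G-(\partial_kG)G^{-1}\hat G=G\,\partial_k(F\hat G).$$
Where $\lambda_{\max}\le2$, this gives $|\nabla\hat\omega|\le C(|\partial F|+|F|)$. Elsewhere $Q^*\ge c$, so $|\nabla\hat\omega|\le C(1+J)\le C(Q^*+J)$. The result follows from (4.6)–(4.8). ∎

## 5. Most points have good charts

**Lemma 5.1.** *One can choose $\delta=\delta(n)$ in the definition of $r_x$, and $c_0=c_0(n,K)\in(0,1/2)$, so that the following holds. If $x\in B_2$ and $r\le c_0r_x$, there is an $R_*^{-N}$-chart at $(x,r)$ with domain in $B(x,2r)$.*

*Proof.* Take $c_0=\delta/\sqrt{1+K}$, and suppose there are counterexamples with $\delta=\delta_l\to0$. Rescale them so that $r=1$. By almost volume rigidity [CC], they converge to $\mathbb C^n$.

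Apply (F2) with $T=100$. For large $l$, the image of the chart contains $\mathbb B_{10}$, because the chart is open and the preimage of $\overline{\mathbb B}_{10}$ is compact. The Cheng–Yau estimate for the coordinate functions gives $\omega_l\ge\beta/\Lambda$ on $\mathbb B_{10}$, with $\Lambda=\Lambda(n)$. Write $\omega_l^n=e^{-\psi_l}\beta^n$. Then $\psi_l\le C$.

Since $\varphi_l\to|z|^2$ uniformly, continuity of the Monge–Ampère operator [D, Chapter III] gives $e^{-\psi_l}\to1$ weakly as measures. In particular, the plurisubharmonic functions $\psi_l+\delta_l^2\varphi_l$ do not tend to $-\infty$. A subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a plurisubharmonic function $\psi_\infty$.

Fatou's lemma gives $\psi_\infty\ge0$, so its complex singularity exponent is infinite. By Demailly–Kollár [DK, Theorem 0.2(2)], $e^{-\psi_l}\to e^{-\psi_\infty}$ in $L^1_{\rm loc}$. Hence $\psi_\infty=0$.

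Thus, in the coordinates $z/2$, the forms $\omega_l/4$ are given by $(o(1),\Lambda)$-models. Lemma 3.2(b) shows that $\omega_l\ge\beta/2$ on $\{|z|<1\}$ for large $l$. So $z$ restricts to the required chart, a contradiction. ∎

**Lemma 5.2.** *Let $r\le1$. Suppose an open subset of $B_3$ is identified biholomorphically with $\mathbb B(y,3/4)$, that $r^{-2}\omega\ge\beta/2$ there, and that its $r^{-2}\omega$-volume is at most $C(n)$. Then $\mathbb B(y,1/2)$ has $g$-diameter less than $Ar$, where $A=A(n,K,v)$.*

*Proof.* A geodesic ball of radius $r/4$ centered in $\mathbb B(y,1/2)$ lies in $\mathbb B(y,3/4)$ and has volume at least $cr^{2n}$. So an $r/2$-separated subset of $\mathbb B(y,1/2)$ has boundedly many points. Since $\mathbb B(y,1/2)$ is connected, the diameter bound follows. ∎

For $x\in B_2$ and $r\le1$, define the *excess* and the scaled Ricci mass by
$$\mathcal E(x,r)=\inf\big(\{\epsilon_0\}\cup\{\epsilon:\text{there is an $\epsilon$-chart at }(x,r)\}\big),$$
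$$\mu(x,r)=r^{2-2n}\int_{B(x,Ar)\cap B_3}|\mathrm{Ric}|\,dV .$$

**Proposition 5.3.** *If $r\le c_0r_x$, then*
$$\mathcal E(x,\theta r)\le\max\{\theta^{7/4}\mathcal E(x,r),\ C\mu(x,r)\}. \tag{5.1}$$
*Moreover, for $k\ge0$ there are measurable functions $E_k$ on $B_2$ with*
$$\mathcal E(x,\theta^k)^{3/2}\le E_k(x),\qquad\int_{B_2}E_k\,dV\le C\theta^{2k}. \tag{5.2}$$

*Proof.* By Lemma 5.1, $\mathcal E(x,r)<\epsilon_0$. Take any $\epsilon$-chart at $(x,r)$ with $\epsilon<\epsilon_0$. By Lemmas 3.1 and 5.2 and the inequality $\lambda_{\max}\le Ce^{-\psi}$,
$$\int_{\mathbb B_{1/2}}|\Delta\psi|\le C\mu(x,r).$$
If the left side is at most $\epsilon_0\epsilon$, Lemma 3.3 gives $\mathcal E(x,\theta r)\le\theta^{7/4}\epsilon$. Otherwise $\epsilon\le C\mu(x,r)$, and the chart $z/\theta$ gives $\mathcal E(x,\theta r)\le\theta^{-2n}\epsilon\le C\mu(x,r)$. This proves (5.1).

Put $b_k(x)=\mu(x,\theta^k)+\mathbf 1_{\{c_0r_x<\theta^k\}}$. By Fubini, (F1) and (F3), $\int_{B_2}b_k\,dV\le C\theta^{2k}$. Define
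$$E_0=1,\qquad E_{k+1}=\theta^{21/8}E_k+Cb_k .$$
Since $\mathcal E\le1$, (5.1) gives the first part of (5.2) by induction. The second part follows by summing a geometric series, because $21/8>2$. ∎

## 6. Proof of Theorem A

We first need a bound that is valid at every point. Write $\tilde B(x,s)=B(x,s/\sqrt m)$. Norms of $\hat\omega$, of sections, and of their derivatives refer to $\tilde\omega$.

**Lemma 6.1.** *For $m\ge m_0$, we have $\rho_m\le C$ and $\rho_m\hat\omega\le C\tilde\omega$ on $B_3$. For every $x\in B_{3/2}$,*
$$\int_{\tilde B(x,1)}\big(|\log\rho_m|+|\hat\omega|+\rho_m^3|\nabla\hat\omega|^2\big)\,d\tilde V\le C .$$

*Proof.* A holomorphic section $s$ of $L^m$ satisfies the Bochner formulas
$$\Delta_{\tilde\omega}|s|^2=|\nabla s|^2-n|s|^2,\qquad \Delta_{\tilde\omega}|\nabla s|^2\ge|\nabla^2s|^2-C|\nabla s|^2 .$$
As in [DS], a cutoff argument and the mean value inequality give $|s|+|\nabla s|\le C\|s\|$ on $B_3$.

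Let $\mathbf s=(s_j)$ be an orthonormal basis of $\mathcal H$. Evaluation of $(s,\nabla s)$ at a point has rank at most $n+1$, so $|\mathbf s|^2+|\nabla\mathbf s|^2\le C$. Summing the second Bochner formula and testing against a cutoff gives $\int_{\tilde B(x,1)}|\nabla^2\mathbf s|^2d\tilde V\le C$. Now $\rho_m=|\mathbf s|^2$ and
$$\hat G_{j\bar k}=\frac{\langle\nabla_j\mathbf s,\nabla_k\mathbf s\rangle}{|\mathbf s|^2}-\frac{\langle\nabla_j\mathbf s,\mathbf s\rangle\langle\mathbf s,\nabla_k\mathbf s\rangle}{|\mathbf s|^4}.$$
Hence $\rho_m\hat\omega\le C\tilde\omega$ and $\rho_m^{3/2}|\nabla\hat\omega|\le C(1+|\nabla^2\mathbf s|)$.

It remains to bound the first two integrands. By (F3), every ball $B(x,s)$ with $s\le1/2$ contains a point $y$ with $r_y\ge cs$. So, for a constant $A'\ge2$, there is $y\in\tilde B(x,A')$ with $c_0r_y\ge R_*/\sqrt m$. Lemma 5.1 and Proposition 4.1 give $\rho_m(y)\ge1/2$. In particular, the base locus is a proper analytic subset.

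For $0<\eta<1$, consider $\phi=C-\log(\rho_m+\eta)$, with $C$ chosen so that $\phi\ge1$ on $B_3$. It satisfies $\Delta_{\tilde\omega}\phi\le n$, and $\phi(y)$ is bounded. The weak Harnack inequality bounds its integral over $\tilde B(x,A')$. Letting $\eta\to0$ gives
$$\int_{\tilde B(x,2)}|\log\rho_m|\,d\tilde V\le C.$$
Finally, $n+\Delta_{\tilde\omega}\log\rho_m$ is a nonnegative distribution that equals $\mathrm{tr}_{\tilde\omega}\hat\omega$ off the base locus. Testing it against a cutoff with bounded Laplacian bounds $\int_{\tilde B(x,1)}|\hat\omega|\,d\tilde V$. ∎

Now put
$$\Phi=|\log\rho_m|+|\hat\omega-\tilde\omega|+\rho_m^{3/2}|\nabla\hat\omega|+\rho_m^3|\nabla\hat\omega|^2,\qquad I(x)=\int_{\tilde B(x,1)}\Phi\,d\tilde V .$$
Lemma 6.1 gives $I\le C$ on $B_{3/2}$. By Fubini and noncollapsing,
$$\int_{B_1}\Phi\,dV\le C\int_{B_{3/2}}I\,dV. \tag{6.1}$$

**The linear term.** Suppose $(*)$ holds at $x$. Applying Lemma 5.2 along Euclidean segments gives $\sqrt m\,d(x,y)\le C(1+|z(y)|)$ on $\mathbb B_{R/2}$. Therefore
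$$\nu\le C\bar\nu(x),\qquad \bar\nu(x)=m^{n-1}\int_{B_3}e^{-cm\,d(x,y)^2}|\mathrm{Ric}|_g(y)\,dV(y).$$
The function $\bar\nu$ does not depend on the chart or on $R$. By Bishop–Gromov, Fubini and (F1), $\int_{B_2}\bar\nu\,dV\le C/m$.

**The choice of scale.** Let $R_k=\sqrt m\,\theta^k$, and let $k_*$ be the last index with $R_k\ge R_*$. For $0\le k\le k_*$, put
$$Z_k=\{x\in B_2:E_k(x)\ge R_k^{-3N/2}\}.$$
By (5.2), $\mathrm{Vol}(Z_k)\le CR_k^{3N/2+2}/m$. If $x\notin Z_k$, then $\mathcal E(x,\theta^k)<R_k^{-N}$, so $(*)$ holds with $R=R_k$. We claim that on $B_{3/2}$
$$I\le C\Big(\bar\nu+\frac1m+\sum_{k=0}^{k_*}R_k^{-7N/4}\,\mathbf 1_{Z_k}\Big). \tag{6.2}$$

If $x\in Z_{k_*}$, this follows from $I\le C$ and $R_{k_*}\le R_*/\theta$. Otherwise, let $k$ be the first index with $x\notin Z_k$. Proposition 4.2 gives $I(x)\le C(\bar\nu(x)+R_k^{-7N/4})$. If $k=0$, then $R_k^{-7N/4}\le1/m$. If $k>0$, then $x\in Z_{k-1}$ and $R_k=\theta R_{k-1}$. This proves (6.2).

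Integrating (6.2) and using (6.1),
$$\int_{B_1}\Phi\,dV\le\frac Cm\Big(1+\sum_{k=0}^{k_*}R_k^{2-N/4}\Big)\le\frac Cm .$$
We have $|\hat\omega-\tilde\omega|_{\tilde\omega}=|\omega_m-\omega|_\omega$ and $|\nabla\hat\omega|_{\tilde\omega}=m^{-1/2}|\nabla\omega_m|_\omega$. This gives the three integral estimates of Theorem A.

By Lemma 6.1, $|\rho_m-1|\le C\min(1,|\log\rho_m|)$ and $\rho_m|g_m-g|\le C\min(1,|g_m-g|)$. The $L^p$ estimates follow. ∎

## 7. Proof of Theorem B

**Part 1.** Now $\mu(x,r)\le Cr^2$. Iterating (5.1) from a scale in $(\theta c_0r_x,c_0r_x]$ gives
$$\mathcal E(x,r)\le C(r/r_x)^{7/4}\qquad\text{for }r\le c_0r_x .$$
Put $X=\sqrt m\,r_x$ and $R=c_1X^{7/(4N+7)}$. Choose $c_1$ small, and then assume $X\ge C$. Then $R_*\le R\le c_0X$ and
$$\mathcal E(x,R/\sqrt m)+KR^2/m\le C(R/X)^{7/4}<R^{-N}.$$
So $(*)$ holds, and Lemma 3.4 applies to the chart. In the coordinates of Section 4 it gives
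$$\|\chi\Delta\psi\|_{L^\infty}\le C/m,\qquad\|\chi Q\|_{C^{1,\alpha}}\le C_\alpha\tau^2,\qquad\|G\|_{C^1(\mathbb B_4)}\le C .$$

For $t\le1$ we have $\|P_tf\|_{C^{3,\alpha}}\le Ct^{-(3+\alpha)/2}\|f\|_{L^\infty}$. Hence
$$\|W_1\|_{C^{3,\alpha}}\le\frac Cm\int_0^1t^{-(1+\alpha)/2}dt\le\frac{C_\alpha}m .$$
Also $|W_2|\le C\tau^2$. Schauder estimates for $\Delta W_2=P_1(\chi Q)-\chi Q$ give $\|W_2\|_{C^{3,\alpha}}\le C_\alpha\tau^2$. Since $N\ge84$,
$$\tau^2\le R^{-7N/4}\le CX^{-49N/(16N+28)}\le CX^{-3}.$$
By (4.3),
$$\|\log\rho_m\|_{C^{3,\alpha}(\mathbb B_4)}\le C_\alpha\big(m^{-1}+X^{-3}\big). \tag{7.1}$$
We have $\hat\omega-\tilde\omega=i\partial\bar\partial\log\rho_m$, and the Christoffel symbols of $\tilde\omega$ are bounded on $\mathbb B_4$. Part 1 follows.

**Part 2.** Let $\Phi_2=|\rho_m-1|^2+\rho_m^2|\hat\omega-\tilde\omega|^2+\rho_m^3|\nabla\hat\omega|^2$. By Part 1 and Lemma 6.1, for $x\in B_{3/2}$,
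$$\int_{\tilde B(x,1)}\Phi_2\,d\tilde V\le Cm^{-2}+C\min\{1,(\sqrt m\,r_x)^{-6}\}.$$
By the second estimate of (F3), the integral in $x$ of the last term is at most
$$C\sum_{j\ge0}2^{-6j}(2^j/\sqrt m)^4\le Cm^{-2}.$$
Conclude as in (6.1).

**Part 3.** To obtain the chart, apply Lemmas 5.1 and 3.4 at $(x_0,r)$ with $r=cr_0$, and take $\xi=rz$ on $\{|z|<1/2\}$.

Now take any chart $\xi$ as in the statement, and a point $x$ with $|\xi(x)|<a$. Put $\xi'=\sqrt m(\xi-\xi(x))$. The set $\{|\xi'|<2c\}$ lies in $\tilde B(x,1)$. On it, the coordinates used in (7.1) are bounded holomorphic functions of $\xi'$. By Cauchy estimates and (7.1),
$$\|\log\rho_m\|_{C^{3,\alpha}(|\xi'|<c)}\le C_\alpha/m\quad\text{in the coordinates }\xi'.$$

The $\xi$-components of $g_m-g$ are $H_{j\bar k}=\partial_{\xi'_j}\partial_{\bar\xi'_k}\log\rho_m$. Hence $|H|\le C/m$ and $|D_\xi H|\le Cm^{-1/2}$. The $\alpha$-Hölder quotient of $D_\xi H$ is at most $C_\alpha m^{-(1-\alpha)/2}$ for points at distance less than $c/\sqrt m$. For more distant points, the same bound follows from $|D_\xi H|\le Cm^{-1/2}$. ∎

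## 8. Proof of Theorem C

The examples are quantitative versions of the oscillating and conical examples in [Z1, §7]. Let $M=(\mathbb C/\sqrt\pi(\mathbb Z+i\mathbb Z))^n$, with flat coordinates $\xi$ and $x_0=0$. Every Kähler form cohomologous to the flat form $\beta$ is the curvature of a metric on a principal polarization.

**Part 1.** Choose $k_m\in2\sqrt\pi\,\mathbb Z$ with $b:=k_m^2/(4m)\to1$. Put
$$\phi=m^{-2}\cos(k_m\mathrm{Re}\,\xi_1),\qquad\omega=\beta+i\partial\bar\partial\phi .$$
The function $\phi$ is bounded in $C^4$ and tends to $0$ in $C^3$. So the curvature and volume hypotheses hold uniformly.

For $x\in B_2$, use the coordinates $z=\sqrt m(\xi-\xi(x))$. Then $u=m\phi$, $\Delta u=-bu$ and $\psi=bu+O(m^{-2})$. Condition $(*)$ holds with $R=cm^{1/(N+2)}$, and $\tau^2=o(1/m)$. By (4.2),
$$\log\rho_m=\big((1+b)e^{-b}-1\big)u+o(1/m)\quad\text{in }C^4(\mathbb B_4),$$
uniformly in $x$. The coefficient tends to $2/e-1\ne0$. In the coordinates $\xi$, therefore,
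$$g_{m,1\bar1}-g_{1\bar1}=(1-2/e)\,m^{-1}\cos(k_m\mathrm{Re}\,\xi_1)+\text{error},$$
where the $j$-th derivatives of the error are $o(m^{j/2-1})$ for $j\le2$. The Christoffel symbols are $O(m^{-1/2})$, and $k_m\sim2\sqrt m$. All the stated lower bounds follow.

**Part 2.** Let $\chi_0$ be a fixed cutoff in a coordinate disc of the first factor, equal to $1$ near $\xi_1=0$. For $\kappa,t\in(0,1/2)$ to be chosen, put $s=t\,m^{-1/(2-2\kappa)}$. Multiply the flat metric of the first factor by
$$A_0\,(|\xi_1|^2+s^2)^{-\kappa\chi_0(\xi_1)},$$
where $A_0\in[C^{-1},C]$ is chosen to preserve the area.

The Ricci form is nonnegative on a fixed neighborhood of $\{\xi_1=0\}$ and uniformly bounded elsewhere. The diameter is bounded and the volume is fixed. So (H) holds uniformly.

At a point $x\in B_2\cap\{\xi_1=0\}$, take $z_1=(mA_0)^{1/(2-2\kappa)}\xi_1$, and $z_j=\sqrt m(\xi_j-\xi_j(x))$ for $j\ge2$. For large $m$, on $\mathbb B_{R_*}$,
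$$m\omega=e^{-\psi}\,i\,dz_1\wedge d\bar z_1+\sum_{j\ge2}i\,dz_j\wedge d\bar z_j,\qquad\psi=\kappa\log(|z_1|^2+t_1^2),$$
with $t/C\le t_1\le Ct$.

Take for $u$ the logarithmic potential in $z_1$ of $e^{-\psi}-1$ on the disc of radius $2R_*$, normalized so that $u_{1\bar1}=e^{-\psi}-1$. As $\kappa\to0$, both $\sup|u|$ and $\|\psi\|_{L^1}$ on $\mathbb B_{R_*}$ tend to zero, uniformly in $t_1\le1$. Also $\psi$ is plurisubharmonic. So we can fix $\kappa$ such that $(*)$ holds with $R=R_*$. Proposition 4.1 gives $\hat\omega\le2\beta$ and $\rho_m\ge1/2$ on $\mathbb B_4$.

Now fix $t$ so small that $(2t_1^2)^{-\kappa}\ge4$. On the tube $\{|z_1|\le t_1\}\cap B_1$ we then have $g_m\le g/2$ in the $z_1$ direction. This tube has volume at least $c/m$. ∎
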